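# A short proof of the Vlasov mean-field limit with cut-off below the interparticle distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Graß's theorem that Newtonian particles with singular forces follow the characteristics of the Vlasov equation. The proof rests on one stability estimate for a forced particle system. It also reaches the best known Coulomb cut-off, $N^{-5/12+\sigma}$, and proves Graß's second theorem, which removes the cut-off for forces $|q|^{-\alpha}$ with $\alpha\le 4/3$.

## 1. Setting and results

Fix $T>0$, $1<\alpha\le2$ and a sign. For $q\in\mathbb R^3$ put
$$|q|_r=\max(|q|,r),\qquad f_r(q)=\pm q\,|q|_r^{-\alpha-1},\qquad f=f_0 .$$
The particles $z_i=(q_i,v_i)$ with cut-off $\varepsilon$ solve
$$\dot q_i=v_i,\qquad \dot v_i=\frac1N\sum_{j\ne i}f_\varepsilon(q_i-q_j). \tag{1}$$
Their initial values $X_1,\dots,X_N$ are independent, with a density $k_0\in C^1(\mathbb R^6)$ such that, for some $\delta>0$,
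$$k_0+|\nabla k_0|\le C(1+|v|)^{-3-\delta},\qquad \int|v|^2k_0<\infty. \tag{H}$$
The hypotheses of [1] imply (H).

As in [1], we take as given the Vlasov solution $k_t$ on $[0,T]$, with uniformly bounded spatial density $\rho_t$. For $\alpha=2$, its existence under (H) is Horst's theorem [6]. For $\alpha<2$, it is a standing assumption in [1, §1.3]. Let $E=f*\rho_t$, and let $\varphi_t$ be the flow of $\dot q=v$, $\dot v=E(t,q)$, so that $k_t=k_0\circ\varphi_t^{-1}$. Set
$$\bar z_i(t)=(\bar q_i,\bar v_i)(t)=\varphi_t(X_i),\qquad \Delta=\max_i\sup_{t\le T}|z_i(t)-\bar z_i(t)| .$$

Write $L=\log N$. Constants $C$ may depend on $k_0$, $T$ and the fixed exponents, and $N$ is assumed large. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-\gamma})$ for every $\gamma>0$.

**Theorem 1.**

(i) *Let $\alpha=2$ and $\varepsilon=N^{-c}$ with $0<c<5/12$. Then w.o.p.*
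$$\Delta\le e^{C\sqrt L}\,\big(N^{2c-1}+N^{-2c}\big).$$

(ii) *Let $\alpha\le4/3$, $\varepsilon=N^{-2/3}$ and $0<\sigma\le1/100$. Then*
$$\mathbb P\big(\Delta>e^{C\sqrt L}N^{-1/2}\big)\le CN^{-1/9+2\sigma}.$$

Following [1], let $\mathcal L^N_\sigma$ be the set of $x\in\mathbb R^6$ such that $|k_0(y)-k_0(y')|\le N^{\sigma/2}k_0(y)|y-y'|$ for all $y,y'$ within $N^{-1/3}$ of $x$.

**Theorem 2.** *Let $\alpha\le4/3$ and $0<\sigma\le1/100$. Uniformly in $0\le\varepsilon\le N^{-2/3}$,*
$$\mathbb P\big(\Delta>N^{-1/2+\sigma/2}\big)\le CN^{-1/9+4\sigma}+\mathbb P\big(\exists i:X_i\notin\mathcal L^N_\sigma\big).$$
*For $\varepsilon=0$ we set $\Delta=\infty$ if a collision occurs by time $T$.*

### Previous results

Hauray and Jabin [5] treated $\alpha<1$ without cut-off. Boers and Pickl [3] treated $\alpha<2$ with cut-off $N^{-1/3}$, and Lazarovici and Pickl [4] treated $\alpha=2$ with $c<1/3$.

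Graß's main theorem [1, Theorem 2.0.1] has two parts. For $\alpha=2$ and $c=7/18-\sigma$, it gives $\Delta\le N^{-2/9}$ w.o.p. For $\alpha\le4/3$ and $c=2/3$, it gives $\Delta\le N^{-1/2+\sigma}$ outside probability $O(N^{-1/9+\sigma'})$, for all $\sigma,\sigma'>0$. His Theorem 3.1.1 compares the cut-off $N^{-2/3}$ with all smaller ones.

Feistl-Held and Pickl [2] extended his method to $c=5/12-\sigma$, with $\Delta\le N^{-1/6}$. To my knowledge this is the smallest Coulomb cut-off treated so far in this setting. Duality methods [7, 8, 9] give convergence of marginals for sub-Coulomb forces in three dimensions without cut-off, but do not give these trajectory estimates.

### What is new

Theorem 1(i) gives Graß's bound $N^{-2/9}$ for $1/9<c<7/18$. Under (H), it also gives the bound $N^{-1/6}$ of [2] for $1/12<c<5/12$. Theorem 1(ii) contains the second part of Graß's theorem. Theorem 2 implies his Theorem 3.1.1 by the triangle inequality.

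The printed statement in [1] also allows $c\le1/9$, although the proof there is written for small $\sigma$. Section 7 shows that the statement is false for these $c$. We therefore prove it on the whole range where it holds.

The main contribution is the proof. The arguments in [1, 2] sort encounters into two-parameter families of collision classes and use $N$-dependent Vlasov solutions. In [1], each strongly deflected particle is also tracked through a lattice of auxiliary trajectories. We need none of these devices, for three reasons.

* Hölder's inequality gives the required moments of the impulse between two characteristics.
* The particles that may be strongly deflected are sparse in space at every time. This one fact controls their entire influence.
* Their own deviation is controlled by a pointwise bound on the field.

We keep several known ideas. The comparison with independent characteristics is from [3], the weight $\sqrt{\log N}$ is from [4], and time integration through encounters is used in [5, 1]. From [1] we take the division into good and bad particles and the counting of disjoint pairs. In Section 6 we also use its idea of combining $\ell^1$ stability with small shifts. No lemma of these papers is used. Sections 2–5 prove Theorem 1.

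## 2. Deterministic estimates

Write $q_{ij}=q_i-q_j$, and similarly for other differences. Put $w_{ij}=|X_i-X_j|$. Pairs always have $i\ne j$.

Any two points $q,q'$ can be joined by a path of length at most $C|q-q'|$ on which the norm is at least $\min(|q|,|q'|)$. Hence, if $h$ is Lipschitz and $|\nabla h(q)|\le g(|q|)$ with $g$ nonincreasing,
$$|h(q)-h(q')|\le C\big(g(|q|)+g(|q'|)\big)|q-q'|. \tag{2}$$
In particular,
$$|f_r(q)-f_r(q')|\le C|\bar q|_r^{-\alpha-1}|q-q'|\qquad\text{if } |q-\bar q|,\ |q'-\bar q|\le2r. \tag{3}$$
For $0<\varepsilon\le r$, the difference $h=f_\varepsilon-f_r$ satisfies
$$|h(q)|\le|q|_\varepsilon^{-\alpha}\mathbf 1_{|q|\le r},\qquad |\nabla h(q)|\le C|q|_\varepsilon^{-\alpha-1}\mathbf 1_{|q|\le r}. \tag{4}$$

**Lemma 3.** *The functions $E$ and $\rho_t$ are bounded and Lipschitz in space, uniformly in $t$. For $r\le1$ we have $|f_r*\rho_t-E|\le Cr^2$.*

*Proof.* Since $\rho_t\in L^1\cap L^\infty$, the field $E$ is bounded, $|E-f_r*\rho_t|\le Cr$, and $|\nabla f_r*\rho_t|\le C(1+|\log r|)$. Taking $r$ to be the distance between two points shows that $E$ is log-Lipschitz.

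Thus $\varphi_t^{-1}$ changes velocities by at most $C$, and by Osgood's inequality it is Hölder continuous with some exponent $\theta>0$. By (H), for $|q-q'|\le1$,
$$|k_t(q,v)-k_t(q',v)|\le C(1+|v|)^{-3-\delta}|q-q'|^\theta .$$
So $\rho_t$ is Hölder continuous. In $\int\nabla f_r(y)\rho_t(x-y)\,dy$ we may subtract $\rho_t(x)$ on $|y|\le1$, at the price of a bounded boundary term. This bounds the integral uniformly in $r$, so $E$ is Lipschitz. The display therefore holds with $\theta=1$.

Finally, $f-f_r$ is odd, so $|(f-f_r)*\rho_t|\le C\int_{|y|\le r}|y|^{1-\alpha}dy\le Cr^2$. ∎

By Gronwall's inequality there is $\Lambda\ge1$ such that, on $[0,T]$,
$$w_{ij}/\Lambda\le|\bar z_{ij}|\le\Lambda w_{ij},\qquad |\dot{\bar z}_{ij}|\le\Lambda w_{ij}. \tag{5}$$
Set $A=8\Lambda$.

**Lemma 4.** *Let $q$ be a $C^1$ curve on an interval $I\subset[0,T]$ with $|(q,\dot q)-\bar z_{ij}|\le w_{ij}/A$. For $0<r<1$ and $p>1$,*
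$$\int_I|q|_r^{-p}\,dt\le\frac{C_p\,r^{1-p}}{w_{ij}},\qquad \int_I|q|_r^{-1}\,dt\le T+\frac{C\log(1/r)}{w_{ij}}. \tag{6}$$

*Proof.* Put $w=w_{ij}$ and $\mu(\ell)=|\{t\in I:|q(t)|\le\ell\}|$. We have
$$\int_I|q|_r^{-p}\,dt=p\int_r^\infty\ell^{-p-1}\mu(\ell)\,d\ell\qquad(p\ge1),$$
and $\mu\le T$. It therefore suffices to show $\mu(\ell)\le C\ell/w$, and we may assume $\ell<w/(4\Lambda)$.

Split $I$ into boundedly many intervals of length at most $1/(8\Lambda^2)$. On each of them, $(q,\dot q)$ stays within $w/(4\Lambda)$ of a fixed vector $(q_*,v_*)$ of norm at least $w/\Lambda$. If $|q_*|\ge w/(2\Lambda)$, then $|q|>\ell$ throughout. Otherwise the component of $\dot q$ along $v_*$ is at least $w/(4\Lambda)$, so $|q|\le\ell$ for a time at most $8\Lambda\ell/w$. ∎

We record encounters at scale $\ell$ by
$$m_{ij}(\ell)=\frac{\mathbf 1\{\min_{t\le T}|\bar q_{ij}(t)|\le3\ell\}}{\max(w_{ij},\ell)} .$$
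Since $|\bar v_{ij}|\le\Lambda w_{ij}$, a pair that comes within $3\ell$ stays within $4\ell$ for a time at least $\min(T,\ell/(\Lambda w_{ij}))$. Hence
$$m_{ij}(\ell)\le\frac C\ell\int_0^T\mathbf 1_{|\bar q_{ij}|\le4\ell}\,dt. \tag{7}$$

Suppose that $|(q,\dot q)-\bar z_{ij}|\le2\ell$ on $I$, and that either $m_{ij}(\ell)=0$ or $w_{ij}\ge2A\ell$. Then, for $p>1$ and $0<\varepsilon<1$,
$$\int_I|q|_\varepsilon^{-p}\,\mathbf 1_{|q|\le\ell}\,dt\le C_p\,\varepsilon^{1-p}\,m_{ij}(\ell). \tag{8}$$
In the first case the integrand vanishes. In the second, Lemma 4 applies.

## 3. The stability estimate

Let $\mathbb P_i$ and $\mathbb E_i$ denote conditioning on $X_i$. Under $\mathbb P_i$, the curves $\bar z_{ij}$, $j\ne i$, are independent, and $\bar z_{ij}(t)$ and $\bar q_{ij}(t)$ have bounded densities. In particular, by (5),
$$\mathbb P_i\big(|\bar q_{ij}(t)|\le\ell,\ w_{ij}\le\omega\big)\le C\ell^3\min(1,\omega^3). \tag{9}$$

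We use the Bernstein and Chernoff inequalities in the following form. Let $\xi_j$ be independent, with $|\xi_j|\le M$ and $\sum\mathbb E|\xi_j|^2\le V^2$. Outside probability $Ce^{-L^2/C}$,
$$\Big|\sum(\xi_j-\mathbb E\xi_j)\Big|\le L^2(M+V),\qquad\text{and}\qquad \sum\xi_j\le2\sum\mathbb E\xi_j+L^2M\ \text{ if all }\xi_j\ge0. \tag{10}$$

Such failure probabilities survive union bounds over polynomially many events. This also gives uniformity in time and in bounded spatial shifts. Indeed, given $\gamma$, finite kinetic energy implies $\max_{j,t}|\bar v_j(t)|\le N^{\gamma+1}$ outside probability $O(N^{-\gamma})$. The force sums below and their conditional means then have Lipschitz constants polynomial in $N$. It suffices to check them on a polynomially fine net.

Fix $r=N^{-\beta}$ with $0<\beta<1/2$, and a threshold $\eta$ with
$$\max(N^{-1/2},r^2)\le\eta\le r/L^2. \tag{11}$$
Put
$$K_{ij}=\int_0^T|\bar q_{ij}|_r^{-\alpha}\,dt,$$
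and call the pair $(i,j)$ **hard** if $K_{ij}>N\eta$. Lemma 4 and Hölder's inequality give, for $p>1$,
$$K_{ij}\le\frac{Cr^{1-\alpha}}{w_{ij}},\qquad K_{ij}^p\le\big(CL(1+w_{ij}^{-1})\big)^{p-1}\int_0^T|\bar q_{ij}|_r^{-1-p(\alpha-1)}\,dt. \tag{12}$$
Take $p=2$, so that $1+p(\alpha-1)\le3$. By (5), for $\omega\le1$,
$$\mathbb E_i[K_{ij}^2;\,w_{ij}\le\omega]\le CL\iint_{|q|,|v|\le\Lambda\omega}\frac{dq\,dv}{|q|_r^{3}\,|v|}\le CL^2\omega^2. \tag{13}$$
On $\{w_{ij}>1\}$, use $\mathbb E_i|\bar q_{ij}|_r^{1-2\alpha}\le CL$. Together these give $\mathbb E_iK_{ij}^2\le CL^2$.

**Proposition 5.** *W.o.p. the initial data have the following property. Let $G$ be any set of indices containing no member of a hard pair. Let $I\subset[0,T]$ be a closed interval with an endpoint $t_0$. Let $z_j$ be curves on $I$ with $z_j=\bar z_j$ for $j\notin G$. Suppose that, for some $b\ge\eta$ and every $i\in G$,*
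$$\dot q_i=v_i,\qquad \dot v_i=\frac1N\sum_{j\ne i}f_r(q_{ij})+u_i,$$
$$\sup_I|z_i-\bar z_i|\le r,\qquad |z_i-\bar z_i|(t_0)+\int_I|u_i|\le b .$$
*Then $\max_i\sup_I|z_i-\bar z_i|\le e^{C\sqrt L}\,b$.*

*Proof.* Let $\chi_{ij}$ be the indicator that $(i,j)$ is not hard, and put $g_i=\frac1N\sum_{j\ne i}\chi_{ij}|\bar q_{ij}|_r^{-\alpha-1}$. We claim that w.o.p., for all $i$ and all $s<t$,
$$\Big|\int_s^t\Big(\frac1N\sum_{j\ne i}\chi_{ij}f_r(\bar q_{ij})-\dot{\bar v}_i\Big)\Big|\le CL^3\eta, \tag{14}$$
$$\int_s^tg_i\le CL(t-s)+2,\qquad\text{and}\qquad\int_0^Tg_i\le C\ \text{ if }\alpha<2. \tag{15}$$

For (14), condition on $X_i$ and apply (10) with $M=\eta$ and $V=CLN^{-1/2}$. Removing $\chi_{ij}$ changes the mean by at most $\mathbb E_iK_{ij}^2/(N\eta)\le CL^2\eta$. By Lemma 3, the resulting mean is $\int_s^t\dot{\bar v}_i+O(r^2+1/N)$.

For (15), the time-integrated summands lie in $[0,\eta/r]\subset[0,L^{-2}]$. Moreover $\mathbb E_ig_i\le CL$, and $\mathbb E_ig_i\le C$ if $\alpha<2$. Apply the second part of (10).

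The rest is deterministic. After translating and possibly reversing time, $I$ starts at $t_0=0$. Let $d(t)=\max_j\sup_{s\le t}|q_j-\bar q_j|(s)$. By (3) and (14), for $i\in G$,
$$|v_i-\bar v_i|(t)\le CL^3b+C\int_0^tg_i(s)\,d(s)\,ds .$$
The superlevel sets of $d$ are intervals. Applying (15) to each of them bounds the last integral by $2d(t)+CL\int_0^td$.

Put $H=d+\sqrt L\int_0^td$. Then both $|v_i-\bar v_i|$ and $H'$ are at most $CL^3b+C\sqrt L\,H$ almost everywhere. Since $H(0)\le b$, Gronwall's inequality finishes the proof. ∎

## 4. Proof of Theorem 1(i)

Take $r=\varepsilon$ and put $D=1/(N\varepsilon^2)$.

If $c<1/3$, then $\eta=(T+1)(D+\varepsilon^2)$ satisfies (11). No pair is hard, because $K_{ij}\le T\varepsilon^{-2}$. As long as all deviations are at most $\varepsilon$, Proposition 5 with $u=0$ bounds them by $e^{C\sqrt L}\eta<\varepsilon$. By continuity this holds up to time $T$, as required.

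Now let $1/3\le c<5/12$, and set
$$\kappa=\frac{5-12c}8,\qquad R=N^\kappa D,\qquad \eta=N^{-\kappa}\varepsilon=\frac1{N\varepsilon R}.$$
Then (11) holds, and
$$\varepsilon\le D\le R,\qquad NR^6=N^{-2\kappa},\qquad N^2\varepsilon^2R^7=N^{-\kappa}.$$
By (12), a hard pair has $w_{ij}\le A'R$ for some constant $A'\ge2A$. By (13) and Markov's inequality,
$$\mathbb P_i\big((i,j)\text{ is hard}\big)\le P_0:=CL^2\varepsilon^2R^4 .$$

Join $i$ and $j$ when $w_{ij}\le A'R$, and call the connected components *clusters*. A particle is **bad** if its cluster contains a hard pair, and **good** otherwise. In particular,
$$w_{ij}\ge2AR\qquad\text{if $i$ is good and $j$ is bad.} \tag{16}$$

**Step 1: bad particles are sparse.** We show that w.o.p., for all $t\le T$ and $x\in\mathbb R^3$,
$$\sum_{j\text{ bad}}\Big(\frac R{|x-\bar q_j(t)|_R}\Big)^3\le CL^3. \tag{17}$$

Let $n=\lceil L\rceil$. A cluster of size at least $n$ contains a sequence of $n$ distinct indices in which each index after the first is joined to an earlier one. The probability that such a sequence exists is at most
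$$N^n(CnR^6)^{n-1}\le e^{-L^2/C}.$$

Next fix $t$ and tile $\mathbb R^3$ by cubes $Q$ of side $LR$. Disjoint pairs are independent. So the probability that some cube contains $\bar q_i(t)$ for $n$ disjoint hard pairs $(i,j)$ is at most
$$\sum_Q\Big(N^2P_0\int_Q\rho_t\Big)^n\le N^2P_0\,(CL^5N^{-\kappa})^{n-1}\le e^{-L^2/C}.$$

Exclude both events, and choose one hard pair in each bad cluster. By (5), every characteristic in the cluster stays within $CLR$ of this pair. Hence any ball of radius $2R$ meets at most $Cn$ bad clusters at time $t$, and contains at most $Cn^2$ bad points $\bar q_j(t)$.

A net in time gives the same bound for balls of radius $R$ at all times. Summing over dyadic shells out to radius $NR$ yields (17). The points farther away contribute at most $N^{-2}$.

**Step 2: a pointwise field estimate.** W.o.p., for all $i$, all $t$, and all $x$ with $|x-\bar q_i(t)|\le1$,
$$\Big|\frac1N\sum_{j\ne i}f_\varepsilon(x-\bar q_j)-f_\varepsilon*\rho_t(x)\Big|+\frac\varepsilon N\sum_{j\ne i}|x-\bar q_j|_\varepsilon^{-3}\le CL^2D. \tag{18}$$
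This follows from (10), conditionally on $X_i$. In both sums the summands are bounded by $D$. In the first we may take $V^2=C/(N\varepsilon)\le CD^2$. The second has mean at most $C\varepsilon L\le CLD$.

**Step 3: bad particles act as a small forcing.** Assume (17), (18) and the property in Proposition 5. Let $[0,\tau]\subset[0,T]$ be the maximal interval on which
$$|z_i-\bar z_i|\le\varepsilon\ \text{ for good }i,\qquad |z_i-\bar z_i|\le R\ \text{ for bad }i .$$
Put $\hat z_j=z_j$ for good $j$ and $\hat z_j=\bar z_j$ for bad $j$. For every $i$,
$$\dot v_i=\frac1N\sum_{j\ne i}f_\varepsilon(q_i-\hat q_j)+u_i,\qquad u_i=\frac1N\sum_{j\text{ bad},\,j\ne i}\big[f_\varepsilon(q_i-q_j)-f_\varepsilon(q_i-\bar q_j)\big].$$

On $[0,\tau]$, both $z_i-z_j$ and $z_i-\bar z_j$ are within $2R$ of $\bar z_{ij}$. Split $f_\varepsilon=f_R+h$. By (3) and (17), the part $f_R$ contributes at most $CL^3/(NR^2)$ to $|u_i|$. By (4), the part $h$ is bounded by $\varepsilon^{-2}$ and contributes only if $|\bar q_{ij}|\le3R$. So (17) gives
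$$|u_i|\le CL^3D\qquad\text{for all }i. \tag{19}$$

For good $i$, (16) allows us to integrate $h$ using (8) with $\ell=R$. By (7) and (17), $\sum_{j\text{ bad}}m_{ij}(R)\le CL^3/R$. Therefore
$$\int_0^\tau|u_i|\le\frac{CL^3}{NR^2}+\frac{CL^3}{N\varepsilon R}\le CL^3\eta\qquad\text{for good }i. \tag{20}$$

**Step 4: conclusion.** Apply Proposition 5 to $\hat z$, with $G$ the set of good particles. By (20), their deviations on $[0,\tau]$ are at most $e^{C\sqrt L}\eta<\varepsilon$.

For arbitrary $i$, use (18) at $x=q_i(t)$. Since $|\hat q_j-\bar q_j|\le\varepsilon$, estimate (3) shows that replacing $\bar q_j$ by $\hat q_j$ costs at most $CL^2D$. With (19) and Lemma 3 we obtain
$$|\dot v_i-E(t,q_i)|\le CL^3D .$$
As $E$ is Lipschitz, $|z_i-\bar z_i|\le CL^3D<R$ on $[0,\tau]$.

Both inequalities defining $\tau$ are thus strict. Hence $\tau=T$ and $\Delta\le CL^3N^{2c-1}$. ∎

## 5. Proof of Theorem 1(ii)

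In this section and the next, $\alpha\le4/3$ and
$$r=N^{-1/2+\sigma},\qquad \eta=N^{-1/2},\qquad \varepsilon_0=N^{-2/3},\qquad m_{ij}=m_{ij}(r).$$
Let $\Omega_0$ be the event on which (14), (15) and the following hold:

(a) No pair is hard.

(b) $m_{ij}=0$ whenever $w_{ij}\le N^{-5/18}$.

(c) For every $i$ and each $\omega\in\{N^{-5/18},\,N^{-1/6},\,L^2N^{-1/9}\}$,
$$\sum_{j:\,w_{ij}>\omega}m_{ij}\le2L^2/\omega .$$

We check that $\mathbb P(\Omega_0^c)\le CN^{-1/9+2\sigma}$.

By (12), a hard pair has $w_{ij}\le CN^{-1/3}$. Markov's inequality and (12) with $p=4$ give, with $z=(q,v)$,
$$\mathbb P\big((i,j)\text{ is hard}\big)\le\frac{CL^3}{N^2}\int_{|z|\le CN^{-1/3}}|z|^{-3}|q|^{-7/3}\,dz\le CL^3N^{-2-2/9}.$$
Here the integrand is integrable on the unit sphere of $\mathbb R^6$ and homogeneous of degree $-16/3$. So (a) fails with probability at most $CL^3N^{-2/9}$.

By (7) and (9),
$$\mathbb E_i[m_{ij};\,w_{ij}\le\omega]\le Cr^2\min(1,\omega^3). \tag{21}$$
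A pair violating (b) has $m_{ij}\ge N^{5/18}$. So (b) fails with probability at most $CN^2r^2(N^{-5/18})^4=CN^{-1/9+2\sigma}$.

Finally, (c) holds w.o.p. by (10). Its summands are at most $1/\omega$, and the mean of the sum is at most $CN^{2\sigma}$.

**Lemma 6.** *Assume $\Omega_0$. Let $z$ solve (1) with cut-off $\varepsilon_0$ and additional forces $u_i$ on a closed interval $I\subset[0,T]$ with an endpoint $t_0$. Suppose that, for all $i$,*
$$|z_i-\bar z_i|(t_0)+\int_I|u_i|\le b,\qquad\text{where } N^{-1/2}\le b\le N^{-1/2+\sigma/2}.$$
*Then $\max_i\sup_I|z_i-\bar z_i|\le e^{C\sqrt L}b<r$.*

*Proof.* Regard $\frac1N\sum_j(f_{\varepsilon_0}-f_r)(q_{ij})$ as a further forcing. As long as all deviations are at most $r$, property (b) makes (8) applicable with $\ell=r$. By (4) and (c), the time integral of the norm of this forcing is at most
$$\frac CN\,\varepsilon_0^{1-\alpha}\sum_jm_{ij}\le CL^2N^{-1+2/9+5/18}=CL^2N^{-1/2}.$$
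Proposition 5 bounds the deviations by $e^{C\sqrt L}b<r$. By continuity the bound holds on all of $I$. ∎

Taking $I=[0,T]$, $t_0=0$, $u=0$ and $b=N^{-1/2}$ proves Theorem 1(ii). ∎

## 6. Proof of Theorem 2

Put $\omega_1=L^2N^{-1/9}$. Let $\Omega$ be the part of $\Omega_0$ on which all $X_i$ lie in $\mathcal L^N_\sigma$ and
$$N^{-7/9}\sum_{i,j:\,w_{ij}\le\omega_1}m_{ij}\le N^{-\sigma}. \tag{22}$$
By (21), the left side has mean at most $CL^6N^{-1/9+2\sigma}$. So $\mathbb P(\Omega^c)$ obeys the bound in Theorem 2.

First let $0<\varepsilon\le\varepsilon_0$. Then (1) is the system with cut-off $\varepsilon_0$ and forces $u_i=\frac1N\sum_j(f_\varepsilon-f_{\varepsilon_0})(q_{ij})$. Let $\tau\le T$ be the largest time such that
$$\max_i\int_0^\tau|u_i|\le N^{-1/2+\sigma/4},\qquad \sum_i\int_0^\tau|u_i|\le N^{-\sigma}. \tag{23}$$
On $\Omega$, Lemma 6 bounds the deviations up to time $\tau$ by $e^{C\sqrt L}N^{-1/2+\sigma/4}$. It remains to show that $\tau=T$ with the required probability. For this we bound the two-particle density of the interacting system.

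**Lemma 7.** *Let $t\le T$ and $r\le\omega\le\infty$, and let $\psi\ge0$ be supported in $|q|\le r$. For any pair, say $(1,2)$,*
$$\mathbb E\big[\psi(q_{12}(t));\ \Omega,\ \tau\ge t,\ w_{12}\le\omega\big]\le CN^{3\sigma}\min(1,\omega^3)\,\|\psi\|_{L^1}.$$

*Proof.* Fix $\xi\in\mathbb R^3$ with $|\xi|\le N^{-1/2}$. At time $t$, shift $q_1$ by $\xi$. Run the unforced system with cut-off $\varepsilon_0$ backwards from the shifted configuration. Call this solution $z'$, and put $Y=z'(0)$. By Liouville's theorem, $X\mapsto Y$ is a volume-preserving bijection of $\mathbb R^{6N}$.

Suppose $X\in\Omega$ and $\tau\ge t$. Lemma 6, applied backwards to $z'$, shows that $z'$ also stays within $r$ of $\bar z$. In particular $|Y_i-X_i|\le r$ for all $i$.

We now compare $z$ and $z'$ in $\ell^1$. Let $d_i(s)=\sup_{[s,t]}|q_i-q_i'|$, and split $f_{\varepsilon_0}=f_r+h$. By (2), (4) and (8),
$$\int_s^t|h(q_{ij})-h(q'_{ij})|\le Cm_{ij}\min\big\{N^{2/9},\ N^{8/9}\big(d_i(s)+d_j(s)\big)\big\}.$$
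For $w_{ij}\le\omega_1$, use the first alternative and (22). For the other pairs, use the second alternative and (c), which gives $N^{-1/9}\sum_{j:\,w_{ij}>\omega_1}m_{ij}\le2$. For $f_r$, use (3) and $\int_0^Tg_i\le C$.

All these coefficients are symmetric in $i,j$. Summing and using (23), we get
$$\sum_i\sup_{[s,t]}|v_i-v_i'|\le CN^{-\sigma}+C\sum_id_i(s).$$
Since $\sum_id_i(t)=|\xi|$, Gronwall's inequality yields $\sum_i|X_i-Y_i|\le CN^{-\sigma}$. With $F=k_0^{\otimes N}$, the definition of $\mathcal L^N_\sigma$ now gives
$$F(X)\le F(Y)\prod_i\big(1+N^{\sigma/2}|X_i-Y_i|\big)\le CF(Y).$$

If moreover $|q_{12}(t)|\le r$ and $w_{12}\le\omega$, then $Y$ lies in
$$S=\big\{Y:\ |\bar q_{12}(t;Y)|\le Cr,\ |Y_1-Y_2|\le3\omega\big\},$$
where $\bar q_{12}(t;Y)$ refers to the characteristics starting at $Y$. By (9), $\int_SF\le Cr^3\min(1,\omega^3)$.

Let $Q(Y)$ be the relative position of particles 1 and 2 at time $t$ in the $\varepsilon_0$-system started at $Y$. Then $q_{12}(t)=Q(Y)-\xi$. After the change of variables, the expectation is at most
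$$C\int_S\psi\big(Q(Y)-\xi\big)F(Y)\,dY .$$
Neither $S$ nor $Q$ depends on $\xi$. Averaging over $|\xi|\le N^{-1/2}$ gives $CN^{3/2}\|\psi\|_{L^1}\int_SF$, which proves the lemma. ∎

For $\ell\le r$ define
$$W(\ell,\omega)=\frac1N\sum_{i,j:\,w_{ij}\le\omega}\int_0^\tau|q_{ij}|^{-4/3}\mathbf 1_{|q_{ij}|\le\ell}\,dt .$$
Lemma 7 gives $\mathbb E[W(\ell,\omega);\Omega]\le CN^{1+3\sigma}\ell^{5/3}\min(1,\omega^3)$.

By (4), $\sum_i\int_0^\tau|u_i|\le W(\varepsilon_0,\infty)$. The mean of the right side on $\Omega$ is at most $CN^{-1/9+3\sigma}$.

For a single particle, (8) at the scale $1/N$ gives, on $\Omega$,
$$\int_0^\tau|u_i|\le W(\varepsilon_0,N^{-1/6})+W(N^{-1},\infty)+CN^{-2/3}\sum_{j:\,w_{ij}>N^{-1/6}}m_{ij}.$$
The last term is at most $CL^2N^{-1/2}$ by (c). The first two do not depend on $i$, and their means on $\Omega$ are at most $CN^{-1/2-1/9+3\sigma}$.

By Markov's inequality, both inequalities in (23) are strict on $\Omega$ outside probability $CN^{-1/9+4\sigma}$. In that case $\tau=T$. This proves Theorem 2 for $\varepsilon>0$.

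For $\varepsilon=0$, fix $N$ and let the cut-off $\varepsilon$ tend to zero. On $\Omega\cap\{\tau=T,\ \max w_{ij}\le1/\varepsilon\}$, relative speeds are at most $C/\varepsilon$. A pair that comes within $\varepsilon$ therefore spends a time at least $\varepsilon^2/C$ within $2\varepsilon$. By Lemma 7 with $\psi=\mathbf 1_{|q|\le2\varepsilon}$, this has probability $O_N(\varepsilon)$. If it does not happen, the trajectory solves the equations without cut-off. Since $\mathbb P(\max w_{ij}>1/\varepsilon)\to0$, the same bound holds for $\varepsilon=0$. ∎

## 7. The restriction $c>1/9$ is necessary

**Proposition 8.** *Let $\alpha=2$. There is $\theta\in(0,1)$, depending only on the Vlasov solution, with the following property. If $\varepsilon\to0$ and $N\varepsilon^2\to\infty$, then $\mathbb P(\Delta>\theta\varepsilon^2)\ge N^{-2}$ for large $N$.*

*Proof.* Since $\rho_t^2$ is not constant in space, there is $\psi\in C_c^\infty((0,T)\times\mathbb R^3;\mathbb R^3)$ with $\iint\rho\,\psi\cdot\nabla\rho=1$. Put
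$$J=\frac1N\sum_i\int_0^T\psi(t,\bar q_i)\cdot\Big(\frac1N\sum_{j\ne i}f_\varepsilon(\bar q_{ij})-\dot{\bar v}_i\Big)dt .$$
Wherever $\rho_t$ is differentiable, Taylor's formula gives $\varepsilon^{-2}(f_\varepsilon-f)*\rho_t\to\pm\frac{2\pi}5\nabla\rho_t$. The convergence is bounded by Lemma 3. Hence $\varepsilon^{-2}|\mathbb EJ|\to2\pi/5$.

Suppose $\Delta\le\theta\varepsilon^2$. Symmetrize in $i,j$, using that $f_\varepsilon$ is odd. By (3), replacing $f_\varepsilon(\bar q_{ij})$ by $f_\varepsilon(q_{ij})$ changes $J$ by at most $C\Delta N^{-2}\sum_{i,j}\int|\bar q_{ij}|^{-2}$. After this replacement the bracket equals $\dot v_i-\dot{\bar v}_i$. Integration by parts bounds the new expression by $C\Delta N^{-1}\sum_i(1+|v_i(0)|)$.

Both factors multiplying $\Delta$ have bounded mean, and always $|J|\le C\varepsilon^{-2}\le CN$. Thus
$$|\mathbb EJ|\le C\theta\varepsilon^2+CN\,\mathbb P(\Delta>\theta\varepsilon^2).$$
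For small $\theta$ this proves the claim. ∎

So for $c<1/9$, the assertion "$\Delta\le N^{-2/9}$ w.o.p." fails for every admissible $k_0$.

For $c=1/9$, apply Proposition 8 with $\varepsilon=\theta^{-1}N^{-1/9}$, and rescale
$$(t,q,v,\varepsilon)\mapsto(\theta^{3/2}t,\ \theta q,\ \theta^{-1/2}v,\ \theta\varepsilon).$$
This preserves both dynamics and the hypotheses of [1]. The new cut-off is $N^{-1/9}$. The new deviation is at least $\theta\Delta$, which exceeds $N^{-2/9}$ with probability at least $N^{-2}$. The assertion therefore fails for the rescaled density.
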